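\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\disj}{\mathrm{disj}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
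\title[A sharp weak to strong type $T1$ theorem]{A sharp weak to strong type $T1$ theorem in $L^p$ for Calder\'on-Zygmund operators with general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexis, Sawyer and Uriarte-Tuero proved that for two doubling measures, a smooth Stein elliptic Calder\'on-Zygmund operator of weak type $(2,2)$ is of strong type once it satisfies the cube testing condition. We prove this in $L^p$ for every $2\le p<\infty$, and for all pairs of measures satisfying a Muckenhoupt condition that permits common point masses. For the vector Riesz transforms that condition is automatic. An $\alpha$-fractional kernel on $\R^n$ is assumed to be smooth of order greater than $(n-\alpha)/(p-1)$ in the first variable, and greater than $(n-\alpha)(p-1)$ in the second.

These ranges are exact. The theorem fails at each of the two critical orders of smoothness. It also fails for every $p<2$, even for a Riesz transform and two doubling measures.
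\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The weak to strong type $T1$ theorem of Alexis, Sawyer and Uriarte-Tuero \cite{AlSaUr} concerns $L^2$, two doubling measures, and kernels whose required smoothness grows with the doubling constants. Here we remove the doubling hypothesis, and find exactly the exponents and orders of smoothness for which the theorem is then true. The underlying question was posed in \cite{AlSaUr} for $p=2$.

\begin{problem}
Let $1<p<\infty$ and $0\le\alpha<n$, and let $\sigma,\omega$ be locally finite positive Borel measures on $\R^n$. Suppose that an $\alpha$-fractional Calder\'on-Zygmund operator $T$ satisfies
\[
\|T_\sigma f\|_{L^{p,\infty}(\omega)}\le\fN^{\weak}_{T,p}(\sigma,\omega)\|f\|_{L^p(\sigma)} .
\]
What must be added to obtain
\[
\|T_\sigma f\|_{L^{p}(\omega)}\le\fN_{T,p}(\sigma,\omega)\|f\|_{L^p(\sigma)}\ ?
\]
\end{problem}

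The two symbols $\fN$ denote best constants. The cube testing and indicator / cube testing constants are
\[
\fT_{T,p}(\sigma,\omega)\equiv\sup_Q\frac{\|\one_QT_\sigma\one_Q\|_{L^p(\omega)}}{|Q|_\sigma^{1/p}},\qquad
\fT^{\ind}_{T,p}(\sigma,\omega)\equiv\sup_Q\sup_{E\subset Q}\frac{\|\one_QT_\sigma\one_E\|_{L^p(\omega)}}{|Q|_\sigma^{1/p}} .
\]
Building on \cite{Saw}, it is shown in \cite{AlSaUr} that for $p=2$, doubling $\sigma$ and $\omega$, and a smooth Stein elliptic $T$,
\begin{equation}\label{old}
\fN_{T,p}(\sigma,\omega)\approx\fT_{T,p}(\sigma,\omega)+\fT^{\ind}_{T^*,p'}(\omega,\sigma)\approx\fT_{T,p}(\sigma,\omega)+\fN^{\weak}_{T,p}(\sigma,\omega).
\end{equation}

For general measures and $p=2$, testing on cubes in both directions is known to characterize the Hilbert transform (\cite{LaSaShUr}, \cite{Lac}, \cite{Hyt}, with a Muckenhoupt condition). Li, Shen, Volberg and Wick \cite{LiShVoWi} have recently proved this for the vector Riesz transform in every dimension, using the special form of its kernel. For $p\ne2$, cube testing and Muckenhoupt conditions do not suffice, even for a Riesz transform and doubling measures \cite{AlLuSaUr}. The $L^p$ characterizations of the vector Riesz transform use instead \emph{quadratic} testing over arbitrary families of cubes. They are due to Sawyer and Wick \cite{SaWi} for doubling measures, and to Li, Sawyer, Shen and Wick \cite{LiSaShWi} in general. Maximal truncations with one doubling measure are treated in \cite{LaSaUr}.

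We use the classical Muckenhoupt constant and its version for disjoint bounded Borel sets,
\[
A_p^\alpha(\sigma,\omega)\equiv\sup_Q\frac{|Q|_\sigma^{1/p'}|Q|_\omega^{1/p}}{\ell(Q)^{n-\alpha}},\qquad
A_p^{\alpha,\disj}(\sigma,\omega)\equiv\sup_{E\cap E'=\emptyset}\frac{|E|_\sigma^{1/p'}|E'|_\omega^{1/p}}{\diam(E\cup E')^{n-\alpha}} .
\]
Clearly $A_p^{\alpha,\disj}\lesssim A_p^\alpha$, and the smaller constant can be finite when there are common point masses. A kernel $K(x,y)$ is called $(s_1,s_2)$-smooth if it satisfies the standard estimates of order $s_1$ in $x$ and of order $s_2$ in $y$; see (\ref{smooth}). Our main result follows.

\begin{theorem}\label{main}
Let $2\le p<\infty$, and let $T$ have an $(s_1,s_2)$-smooth $\alpha$-fractional kernel, where
\begin{equation}\label{range}
s_1>\frac{n-\alpha}{p-1},\qquad s_2>(n-\alpha)(p-1).
\end{equation}
Then for all locally finite positive Borel measures $\sigma,\omega$ on $\R^n$, with $A=A_p^{\alpha,\disj}(\sigma,\omega)$,
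\begin{align*}
\fN_{T,p}(\sigma,\omega)+A&\approx\fT_{T,p}(\sigma,\omega)+\fT^{\ind}_{T^*,p'}(\omega,\sigma)+A\\
&\approx\fT_{T,p}(\sigma,\omega)+\fN^{\weak}_{T,p}(\sigma,\omega)+A .
\end{align*}
The implied constants do not depend on the measures.
\end{theorem}

\begin{remark}
Since $\int_E|u|\,d\omega\le p'|E|_\omega^{1/p'}\|u\|_{L^{p,\infty}(\omega)}$, duality gives $\fT^{\ind}_{T^*,p'}\lesssim\fN^{\weak}_{T,p}\le\fN_{T,p}$. So the content of Theorem \ref{main} is the inequality
\begin{equation}\label{goal}
\fN_{T,p}(\sigma,\omega)\lesssim\fT_{T,p}(\sigma,\omega)+\fT^{\ind}_{T^*,p'}(\omega,\sigma)+A .
\end{equation}
Condition (\ref{range}) is self-dual. For $1<p<2$, the theorem applied to $T^*$ therefore gives $\fN_{T,p}\lesssim\fT^{\ind}_{T,p}+\fT_{T^*,p'}+A$.
\end{remark}

Ellipticity removes the Muckenhoupt constant.

\begin{corollary}\label{elliptic}
Let $p$ and $T$ be as in Theorem \ref{main}.
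\begin{enumerate}
\item If $|K(x,y)|\ge c|x-y|^{\alpha-n}$ for all $x\neq y$, as for the vector Riesz transform of any order $0\le\alpha<n$, then for all $\sigma$ and $\omega$,
\[
\fN_{T,p}(\sigma,\omega)\approx\fT_{T,p}(\sigma,\omega)+\fN^{\weak}_{T,p}(\sigma,\omega).
\]
\item If $T$ is Stein elliptic and $\omega$ is doubling, then (\ref{old}) holds for every $\sigma$, with constants depending also on the doubling constant of $\omega$.
\end{enumerate}
\end{corollary}

For the classical vector Riesz transform and $p=2$, part (1) also follows from \cite{LiShVoWi}.

\subsection{Sharpness}

None of the restrictions on $p$, $s_1$ and $s_2$ in Theorem \ref{main} can be relaxed.

\begin{theorem}\label{sharp}
Let $0\le\alpha<n$, $1<p<\infty$ and $s_1,s_2>0$. Suppose that $p<2$, or that (\ref{range}) fails. Then there are an $(s_1,s_2)$-smooth $\alpha$-fractional kernel and measures $\sigma,\omega$ on $\R^n$ with
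\begin{equation}\label{fail}
A_p^\alpha(\sigma,\omega)+\fT_{T,p}(\sigma,\omega)+\fN^{\weak}_{T,p}(\sigma,\omega)<\infty=\fN_{T,p}(\sigma,\omega).
\end{equation}
If (\ref{range}) fails we can also arrange $\fN^{\weak}_{T^*,p'}(\omega,\sigma)<\infty$. If $n\ge2$ the kernel can be taken Stein elliptic.
\end{theorem}

Doubling does not help when $p<2$.

\begin{theorem}\label{riesz}
For each $1<p<2$ there are doubling measures $\sigma,\omega$ on $\R^2$ such that (\ref{fail}) holds for the Riesz transform $T=R_1$, with $\alpha=0$.
\end{theorem}

The kernels in these examples are not elliptic in the stronger sense of Corollary \ref{elliptic}(1). We do not claim that the ranges are sharp within that smaller class, or under Muckenhoupt conditions with tails.

\subsection{Methods}

The proof rests on two statements about finite dimensional spaces. Proposition \ref{inter} says that when the tails of many coronas are paired with one function of mean zero, the sum is controlled by its largest term, up to an error governed by $A$. Lemma \ref{stop} chooses boundedly many corona decompositions so that the largest terms can be absorbed. They take the place of the functional energy inequality of \cite{LaSaShUr} and the stopping form argument of \cite{Lac}. No testing on polynomials is needed.

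The remaining tools are known. Random grids, good cubes and surgery come from Nazarov, Treil and Volberg \cite{NTV}, and we split the dual function as Davis does in \cite{Dav}. Selecting the doubling cubes of a general measure is standard \cite{Tol}, and a selection close to ours is used in \cite{LiShVoWi}. John ellipsoids have been used in weighted theory, for example in \cite{NPTV}. Theorem \ref{riesz} borrows from \cite{AlLuSaUr} the idea of measures that are constant in the direction of the Riesz transform, and from \cite{KaTr} the use of small steps to obtain doubling.

\section{Preliminaries}

Put $d\equiv n-\alpha$. Cubes are half open and parallel to the axes, with center $c_Q$ and side $\ell(Q)$, and $\dist$ is taken in the maximum norm. We write $E_Q^\mu$ for the $\mu$-average over $Q$, taken to be zero if $|Q|_\mu=0$, and $M_\mu$ for the dyadic maximal operator, which is bounded on $L^t(\mu)$ for $t>1$. We use the Carleson embedding theorem: if $w_Q\geq0$ and $\sum_{Q\subset S}w_Q\le|S|_\mu$ for all dyadic $S$, then $\sum_Qw_Q|E^\mu_Q\phi|^t\lesssim\|\phi\|_{L^t(\mu)}^t$. The symbol $\subset$ allows equality.

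\subsection{Fractional singular integrals and the norm inequality}

Write $s=\kappa+\delta$ with $\kappa\ge0$ an integer and $0<\delta\le1$. A kernel is \emph{$s$-smooth in $x$} if
\begin{equation}\label{smooth}
\begin{aligned}
|\nabla_x^jK(x,y)|&\le C_{CZ}|x-y|^{-d-j},&&0\le j\le\kappa,\\
|\nabla_x^\kappa K(x,y)-\nabla_x^\kappa K(x',y)|&\le C_{CZ}|x-x'|^\delta|x-y|^{-d-s},&&|x-x'|\le\tfrac12|x-y| .
\end{aligned}
\end{equation}
Smoothness in $y$ is defined through $K^*(x,y)=K(y,x)$. Smoothness of one order implies that of all lower orders. The kernel is \emph{Stein elliptic} if $|K(x,x+t\mathbf u_0)|\ge c|t|^{-d}$ for some unit vector $\mathbf u_0$ and all $x$ and $t\ne0$. Kernels may take values in a Euclidean space. In proving (\ref{goal}) we pass to components and assume everything is real.

Fix a smooth nondecreasing $\chi_0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The truncated kernels
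\[
\chi_0(|x-y|/t_1)\,\chi_0(t_2/|x-y|)\,K(x,y),\qquad0<t_1<t_2<\infty,
\]
satisfy the smoothness conditions uniformly. All norms and testing constants are suprema over these truncations. We prove (\ref{goal}) for one truncation at a time, denote it again by $K$, and write $Tf=T_\sigma f=\int K(\cdot,y)f(y)\,d\sigma(y)$. We may assume $A<\infty$, and then
\begin{equation}\label{apriori}
\fN_{T,p}<\infty .
\end{equation}
Indeed, tile $\R^n$ by cubes of diameter less than $t_1$. The kernel is bounded, and it connects each tile with boundedly many tiles, all different from that tile. H\"older's inequality and the definition of $A$ give (\ref{apriori}).

\subsection{Systems of functions}

For a finite family $b=\{b_J\}$ in $L^t(\mu)$, $1<t<\infty$, let $[b]_t$ be the least constant such that
\[
\sum_i\Big\|\sum_Jc_{iJ}b_J\Big\|_{L^t(\mu)}^t\le[b]_t^t\quad\text{whenever}\quad\sum_i|c_{iJ}|^{\min(t,2)}\le1\text{ for every }J .
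\]
This applies in particular to the sums over the classes of any partition of the indices. Replacing some $b_J$ by zero does not increase $[b]_t$. A finite family $\{f_I\}$ indexed by dyadic subcubes of a cube $I_0$ is a \emph{martingale system} if $f_I$ is supported in $I$, is constant on the children of $I$, and has $\mu$-mean zero unless $I=I_0$. Burkholder's inequality \cite{Bur} states that then $\|\sum f_I\|_{L^t(\mu)}\approx\|(\sum f_I^2)^{1/2}\|_{L^t(\mu)}$.

\begin{lemma}\label{systems}
We always have $[b]_t\le\|\sum|b_J|\|_{L^t(\mu)}$. For a martingale system and $t\ge2$ we have $[f]_t\lesssim\|\sum f_I\|_{L^t(\mu)}$.
\end{lemma}

\begin{proof}
The first claim is Minkowski's inequality in $\ell^t$, applied pointwise. The second follows from Burkholder's inequality and $\sum_i(\sum_Ic_{iI}^2f_I^2)^{t/2}\le(\sum_If_I^2)^{t/2}$.
\end{proof}

\subsection{Good cubes and the Pivotal Lemma}\label{setting}

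The following setting is in force in the rest of this section and in Sections \ref{corona}, \ref{below} and \ref{above}. It will be applied both to $T$ and to $T^*$, so $p$ is now any exponent in $(1,\infty)$.

The kernel is $s$-smooth in $x$, where $s=\kappa+\delta$, and $\tau,\varepsilon>0$ satisfy
\begin{equation}\label{param}
s-3\tau>\frac d{p-1},\qquad2\tau\le\min(s,\tfrac14),\qquad\varepsilon(d+s)\le\tau .
\end{equation}
Put $\gamma\equiv(s-3\tau)p$, $\eta\equiv\gamma(p-1)-dp>0$ and $q\equiv\max(p,2)$.

Let $\cD$ consist of the dyadic subcubes of a cube $I_0$ down to some smallest size. For $Q\subsetneq I_0$, let $\pi Q$ be its parent and $Q^\sharp\equiv\pi Q\setminus Q$. If $I_0\in\cF\subset\cD$, then $\pi_\cF I$ is the smallest member of $\cF$ containing $I$, and $\cC_F\equiv\{I:\pi_\cF I=F\}$ is the corona of $F$.

Let $\cJ$ be a finite family of cubes from a translate of this grid. Each $J\in\cJ$ comes with a cube $Q_J\in\cD$, $J\subset Q_J\subsetneq I_0$, such that
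\begin{equation}\label{good}
\dist(J,\R^n\setminus Q)\ge\rho_Q^\varepsilon\,\ell(Q)\quad\text{for }Q_J\subset Q\in\cD,\qquad\text{where }\rho_Q\equiv\frac{\ell(J)}{\ell(Q)} .
\end{equation}
It also comes with a function $b_J\in L^{p'}(\omega)$, supported in $J$ and of $\omega$-mean zero. We write $\xi_J(u)\equiv\int ub_J\,d\omega$ and $\|b_J\|_1\equiv\int|b_J|\,d\omega$. For a nonnegative sequence $x=\{x_Q\}_{Q\in\cD}$ put
\[
\cE_J(x)\equiv\|b_J\|_1\sum_{Q\supset Q_J}\rho_Q^\tau x_Q,\qquad\|x\|^p\equiv\sum_Q|Q|_\omega x_Q^p .
\]

\begin{lemma}\label{sum}
For functions $u_F$ indexed by cubes $F\in\cD$, with repetitions allowed, and for any $x$,
\[
\sum_J\Big(\sum_{F\supset Q_J}|\xi_J(u_F)|^q\Big)^{1/q}\le\Big(\sum_F\|\one_Fu_F\|_{L^p(\omega)}^p\Big)^{1/p}[b]_{p'},\qquad\sum_J\cE_J(x)\lesssim\|x\|\,[b]_{p'} .
\]
\end{lemma}

\begin{proof}
The first sum equals $\sum_F\int_Fu_F\sum_Jc_{FJ}b_J\,d\omega$ for some coefficients with $\sum_F|c_{FJ}|^{q'}\le1$. Since $q'=\min(p',2)$, H\"older's inequality applies. In the second sum fix $\rho_Q=2^{-k}$. The cubes $J$ that go with a given $Q$ are then disjoint, so H\"older's inequality bounds this part by $2^{-k\tau}\|x\|[b]_{p'}$.
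\end{proof}

Let $V$ be the space of polynomials of degree at most $\kappa$ modulo constants. For $R\in\cD$, let $\mathsf L_R\psi\in V$ be the Taylor polynomial at $c_R$ of $T(\one_{\R^n\setminus3R}\psi)$.

\begin{lemma}[Pivotal Lemma]\label{piv}
Let $Q_J\subset R\subset Q\subsetneq I_0$, let $\psi$ be supported in $Q^\sharp$, and let $a\geq\ell(Q)^{-d}\int|\psi|\,d\sigma$. Then
\begin{align}
|\xi_J(T\psi)|&\lesssim\|b_J\|_1\,\rho_Q^\tau\,a,\label{p1}\\
|\xi_J(T\psi-\mathsf L_R\psi)|&\lesssim\|b_J\|_1\,\rho_R^\tau\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{s-\tau}a,\label{p2}\\
|\partial^\beta\mathsf L_R\psi(c_J)|&\lesssim\rho_Q^{-\tau}\ell(Q)^{-|\beta|}a,\qquad1\le|\beta|\le\kappa .\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Fix $y\in Q^\sharp$ and put $\Delta=\dist(y,J)\ge\rho_Q^\varepsilon\ell(Q)\ge\ell(J)$. As $K$ is $2\tau$-smooth,
\begin{equation}\label{osc}
\operatorname{osc}_JK(\cdot,y)\lesssim\ell(J)^{2\tau}\Delta^{-d-2\tau},
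\end{equation}
which gives (\ref{p1}). Let $P$ be the Taylor polynomial of $K(\cdot,y)$ at $c_R$ if $y\notin3R$, and let $P=0$ otherwise. Then
\[
\operatorname{osc}_J(K(\cdot,y)-P)\lesssim\rho_R^{2\tau}\ell(R)^s\Delta^{-d-s},\qquad|\partial^\beta P(c_J)|\lesssim\Delta^{-d-|\beta|}.
\]
For $y\in3R$ this follows from (\ref{osc}) and $\Delta\lesssim\ell(R)$. For $y\notin3R$ we have $\Delta\approx|y-c_R|\gtrsim\ell(R)$, and we use Taylor's formula for $\nabla_xK$ if $\kappa\ge1$, or (\ref{smooth}) directly if $\kappa=0$. The lower bound on $\Delta$ and (\ref{param}) now give (\ref{p2}) and (\ref{p3}).
\end{proof}

We will sum (\ref{p2}) with the following case of H\"older's inequality:
\begin{equation}\label{holder}
\Big(\sum_{Q\supset R}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{s-\tau}a_Q\Big)^p\lesssim\sum_{Q\supset R}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\gamma+\tau p}a_Q^p .
\end{equation}

\subsection{Doubling cubes}

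Let $\cR$ be the set of $R\in\cD$ such that $|I|_\sigma\le(\ell(I)/\ell(R))^\gamma|R|_\sigma$ for all $I\in\cD$ containing $R$. Then $I_0\in\cR$, and
\begin{equation}\label{doub}
\sum_{R\subset Q\subsetneq I_0}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\gamma+\tau p}|\pi Q|_\sigma\lesssim|R|_\sigma,\qquad R\in\cR .
\end{equation}
Away from $\cR$ the Muckenhoupt condition improves geometrically.

\begin{lemma}\label{thin}
For $Q\subsetneq I_0$ and $R=\pi_\cR\pi Q$,
\[
|Q|_\omega\Big(\ell(Q)^{-d}\int_{Q^\sharp}|\psi|\,d\sigma\Big)^p\lesssim A^p\Big(\frac{\ell(Q)}{\ell(R)}\Big)^\eta\int_{Q^\sharp}|\psi|^p\,d\sigma .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality we need only estimate $|Q|_\omega|Q^\sharp|_\sigma^{p-1}$. Put $I=\pi Q$. If $I=R$, use the definition of $A$. Otherwise, note that the maximum of $|S|_\sigma\ell(S)^{-\gamma}$ over $S\supset I$ is attained at a cube in $\cR$, and hence at $R$. So $|I|_\sigma\le(\ell(I)/\ell(R))^\gamma|R|_\sigma$. In particular $|R|_\sigma\lesssim|R\setminus I|_\sigma$, and thus
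\[
|I|_\omega|I|_\sigma^{p-1}\lesssim\Big(\frac{\ell(I)}{\ell(R)}\Big)^{\gamma(p-1)}A^p\ell(R)^{dp}=A^p\Big(\frac{\ell(I)}{\ell(R)}\Big)^\eta\ell(I)^{dp}.\qedhere
\]
\end{proof}

\section{Corona decompositions}\label{corona}

\subsection{The Intertwining Proposition}

In the next statement no Carleson condition is imposed on $\cF$, and no testing condition on $T$.

\begin{proposition}\label{inter}
Let $I_0\in\cF\subset\cR$, and let $0\le\phi_F\in L^p(\sigma)$ for $F\in\cF$. For each $Q\subsetneq I_0$ let $\psi_Q$ be supported in $Q^\sharp$, with
\[
\int|\psi_Q|\,d\sigma\le\int_{Q^\sharp}\phi_F\,d\sigma\qquad\text{when }\pi Q\in\cC_F .
\]
For $F'\in\cF\setminus\{I_0\}$ with $\cF$-parent $F$, put $\Psi_{F'}\equiv\sum_{F'\subset Q\subsetneq F}\psi_Q$. Then there is a sequence $x$ with $\|x\|^p\lesssim A^p\sum_F\|\phi_F\|^p_{L^p(\sigma)}$ such that for all $J\in\cJ$,
\[
\sum_{F'\supset Q_J}|\xi_J(T\Psi_{F'})|\le C_0\max_{F'\supset Q_J}|\xi_J(T\Psi_{F'})|+\cE_J(x).
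\]
The constant $C_0\geq1$ depends only on $n$, $C_{CZ}$ and the parameters in (\ref{param}).
\end{proposition}

\begin{proof}
Put $a_Q=\ell(Q)^{-d}\int_{Q^\sharp}\phi_F\,d\sigma$ when $\pi Q\in\cC_F$.

\emph{Step 1: passage to polynomials.} Let $h_{F'}=\mathsf L_{F'}\Psi_{F'}$. By (\ref{p2}),
\[
\sum_{F'\supset Q_J}|\xi_J(T\Psi_{F'}-h_{F'})|\lesssim\cE_J(x^1),\qquad x^1_{F'}\equiv\sum_{F'\subset Q\subsetneq F}\Big(\frac{\ell(F')}{\ell(Q)}\Big)^{s-\tau}a_Q ,
\]
where $x^1$ vanishes at all other cubes. Fix $F$, and let $F'$ range over its $\cF$-children. For $Q\subsetneq F$ let $w_Q$ be the largest value of $(\ell(F')/\ell(Q))^{\gamma+\tau p}$ over $F'\subset Q$, or zero if there is no such $F'$. By (\ref{holder}) and the definition of $A$,
\[
\sum_{F'}|F'|_\omega(x^1_{F'})^p\lesssim\sum_Qw_Q|Q|_\omega a_Q^p\lesssim A^p\sum_Qw_Q\sum_{Q'\text{ sibling of }Q}|Q'|_\sigma(E_{Q'}^\sigma\phi_F)^p .
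\]
We have $w_Q\le1$, and $\sum_{Q\subsetneq S}w_Q|\pi Q|_\sigma\lesssim\sum_{F'\subset S}|F'|_\sigma\le|S|_\sigma$ by (\ref{doub}). So the Carleson embedding theorem bounds the right side by $CA^p\|\phi_F\|_{L^p(\sigma)}^p$. It remains to prove the proposition with $h_{F'}$ in place of $T\Psi_{F'}$. We may assume $D\equiv\dim V\geq1$.

\emph{Step 2: the error sequence.} For a cube $S$ give $V$ the Hilbert norm $\|P\|_S=\ell(S)(|S|^{-1}\int_S|\nabla P|^2dx)^{1/2}$. For $z\in S$ and $S'\subset S$,
\begin{equation}\label{norms}
\|P\|_S\approx\ell(S)\sup_S|\nabla P|\approx\max_{1\le|\beta|\le\kappa}\ell(S)^{|\beta|}|\partial^\beta P(z)|,\qquad\|P\|_{S'}\lesssim\frac{\ell(S')}{\ell(S)}\|P\|_S .
\end{equation}
Let $\cK_F$ be the convex hull of $0$ and all $\pm h_{F'}$ with $F'\supset F$. By John's theorem \cite{Joh}, there is a centered ellipsoid $\mathcal B_F$ in the span of $\cK_F$ with $\mathcal B_F\subset\cK_F\subset\sqrt D\,\mathcal B_F$. Let $\lambda^F_1(S)\ge\lambda_2^F(S)\ge\dots$ be its semiaxes in the norm $\|\cdot\|_S$. By (\ref{norms}) and the min-max principle,
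\begin{equation}\label{axes}
\lambda_m^F(S')\lesssim\frac{\ell(S')}{\ell(S)}\lambda_m^F(S),\qquad S'\subset S .
\end{equation}
For $\pi Q\in\cC_F$ define
\[
x_Q^2\equiv\sum_m\lambda_m^F(\pi Q)\min\Big(1,\frac{a_Q}{\lambda_m^F(\pi Q)}\Big)^2 .
\]
Fix $F$, $m$ and $L\ge1$. Write $\lambda=\lambda_m^F$, $d\nu=\phi_F^p\,d\sigma$ and $\mathcal Q=\{Q:\pi Q\in\cC_F,\ \lambda(\pi Q)\le La_Q\}$. We claim that
\begin{equation}\label{charge}
\sum_{Q\in\mathcal Q}|Q|_\omega\lambda(\pi Q)^p\lesssim L^pA^p|F|_\nu .
\end{equation}
Taking $L=2^j$ and summing with weights $2^{-2jp}$ then gives $\|x^2\|^p\lesssim A^p\sum_F\|\phi_F\|_{L^p(\sigma)}^p$.

To prove (\ref{charge}), let $S$ be maximal among the parents of cubes in $\mathcal Q$. It suffices to bound the sum over $Q\subsetneq S$ by $CL^pA^p|S|_\nu$. The cubes $Q\subsetneq S$ with $|Q|_\sigma>\frac12|S|_\sigma$ are nested, so their sets $Q^\sharp$ are disjoint, and Lemma \ref{thin} gives the bound for these cubes. Every other $Q$ lies in a maximal $Q_1\subsetneq S$ with $|Q_1|_\sigma\le\frac12|S|_\sigma$. There are at most $2^n$ such $Q_1$ of each size. Since $|S|_\sigma\le2|S\setminus Q_1|_\sigma$, and since $S$ has a child in $\mathcal Q$,
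\[
|Q_1|_\omega|S|_\sigma^{p-1}\lesssim A^p\ell(S)^{dp},\qquad\lambda(S)^p\lesssim L^p\ell(S)^{-dp}|S|_\sigma^{p-1}|S|_\nu .
\]
By (\ref{axes}), $\sum_{Q\subset Q_1}|Q|_\omega\lambda(\pi Q)^p\lesssim(\ell(Q_1)/\ell(S))^pL^pA^p|S|_\nu$. Summing over $Q_1$ proves (\ref{charge}).

\emph{Step 3: elimination.} Fix $J$. Let $I_0=F_0\supsetneq F_1\supsetneq\cdots$ be the members of $\cF$ containing $Q_J$. Write $\xi=\xi_J$, $h_i=h_{F_i}$ and $h^*=\max_i|\xi(h_i)|$, and assume $h^*>0$. We use the coordinates $P_\beta=\partial^\beta P(c_J)$ on $V$, and call $\{\beta:P_\beta\ne0\}$ the support of $P$.

Fix $t=2^{-k}h^*$ with $k\geq0$. We treat the indices $i$ with $t/2<|\xi(h_i)|\le t$ in increasing order. Along the way we keep a list, initially empty, of vectors $H$ that have $\xi(H)=t$ and distinct supports. For the index $i$, start with $u=th_i/\xi(h_i)$ and repeat the following.
\begin{itemize}
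\item If no listed vector has the same support as $u$, add $u$ to the list and stop.
\item Otherwise let $H$ be the listed vector with that support, and let $\theta$ be a ratio $u_\beta/H_\beta$ of least modulus on the support. If $|\theta|\ge\frac12$, \emph{assign} $H$ to $i$ and stop.
\item If $|\theta|<\frac12$, replace $u$ by $(u-\theta H)/(1-\theta)$.
\end{itemize}
A replacement preserves $\xi(u)=t$, shrinks the support, and multiplies each $|u_\beta|$ by at most $4$. By induction, a vector produced at stage $i$ with $j$ vanishing coordinates lies in $2\cdot3^j\cK_{F_i}$. The list has at most $2^D$ members. So all but $2^D$ indices $i$ are assigned a vector $H$ from an earlier stage, and it satisfies
\begin{equation}\label{H}
\xi(H)=t,\qquad H\in C\cK_{F_{i-1}},\qquad|H_\beta|\le C|(h_i)_\beta|\text{ for all }\beta .
\end{equation}

For a listed $H$, the least degree $|\beta|$ at which $\max_\beta\ell^{|\beta|}|H_\beta|$ is attained is a monotone function of $\ell$. Hence it is constant on the range $\ell(F_i)<\ell\le\ell(F_{i-1})$ for all but $\kappa$ values of $i$. Call $i$ \emph{regular} if it is assigned a vector for which this constancy holds. At most $(\kappa+1)2^D$ indices at level $t$ are not regular. Summed over all levels, they contribute at most $Ch^*$ to $\sum_i|\xi(h_i)|$.

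\emph{Step 4: regular indices.} Let $i$ be regular at level $t$. There is one $\beta$ with $\|H\|_{\pi Q}\approx\ell(Q)^{|\beta|}|H_\beta|$ for all $F_i\subset Q\subsetneq F_{i-1}$. By (\ref{H}) and (\ref{p3}), $1\lesssim\sum_Q\rho_Q^{-1/8}a_Q/\|H\|_{\pi Q}$, the sum being over these $Q$. Since $\sum_Q\rho_Q^{1/8}\lesssim1$, one of them satisfies
\[
\|H\|_{\pi Q}\lesssim\rho_Q^{-1/4}a_Q .
\]
Expand $H=\sum_m\theta_mv_m$, where the $v_m$ are the semiaxis vectors of $\mathcal B_{F_{i-1}}$ for $\|\cdot\|_{\pi Q}$. Then $|\theta_m|\lesssim1$ and $|\xi(v_m)|\le h^*$. Choose $m$ with $|\theta_m\xi(v_m)|\ge t/D$, and put $\lambda=\lambda_m^{F_{i-1}}(\pi Q)$. By orthogonality and by (\ref{norms}), respectively,
\[
\lambda\le\frac{\|H\|_{\pi Q}}{|\theta_m|}\lesssim\frac{h^*}t\rho_Q^{-1/4}a_Q,\qquad t\lesssim|\xi(v_m)|\lesssim\|b_J\|_1\rho_Q\lambda .
\]
These give $t^3\lesssim(h^*)^2\|b_J\|_1\rho_Q^{1/2}x_Q^2$, and so by the arithmetic-geometric mean inequality,
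\[
|\xi(h_i)|\le t\lesssim\rho_Q^{1/8}h^*+\|b_J\|_1\rho_Q^{1/4}x_Q^2 .
\]
Different indices $i$ have different cubes $Q$. Thus the regular indices of all levels contribute at most $Ch^*+C\cE_J(x^2)$. We take for $x$ a multiple of the sum of the two sequences $x^1$ and $x^2$.
\end{proof}

\subsection{The Stopping Lemma}

We now choose the coronas. It is essential that the choice does not depend on the functional $\xi$.

\begin{lemma}\label{stop}
Let $C_0\ge1$ and $1\le q<\infty$, let $\cR$ be a finite rooted tree, and let $Y:\cR\to\R^D$. There are subsets $\cF_1,\dots,\cF_D$ of $\cR$, each containing the root, with the following property. Given a path $R_0,\dots,R_L$ from the root and a linear functional $\xi$, let $\Delta_\cF$ be the sequence of numbers $\xi(Y_{F'}-Y_F)$, where $F,F'$ are consecutive members of $\cF$ on the path. If
\[
\|\Delta_\cR\|_{\ell^\infty}\le E\qquad\text{and}\qquad\|\Delta_{\cF_m}\|_{\ell^q}\le C_0\|\Delta_{\cF_m}\|_{\ell^\infty}+E,\quad1\le m\le D,
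\]
then $|\xi(Y_{R_L}-Y_{R_0})|\le C(D,q,C_0)E$.
\end{lemma}

\begin{proof}
Put $c=1/(4DC_0)$, fix an integer $M>(56D/c)^q$, and let $\Gamma=20M/c$. A list $B$ of vectors defines the seminorm $\|\zeta\|_B=(\sum_{v\in B}|\zeta(v)|^q)^{1/q}$ on functionals.

We construct $\cF_1\supset\dots\supset\cF_{D+1}$ from the root down. The root lies in all these families and has the empty list. Any other node $R$ inherits the list of its parent, and undergoes tests $m=1,\dots,D+1$ in turn. In test $m$, let $F$ be the last member of $\cF_m$ strictly above $R$, and let $N$ be the seminorm of the current list. If
\[
|\zeta(Y_R-Y_F)|\le\Gamma^mN(\zeta)\quad\text{for all }\zeta,
\]
then $R$ is finished. Otherwise put $R$ in $\cF_m$, append $c\Gamma^{-m}(Y_R-Y_F)$ to the list, and go to the next test, if any. Let $N_R$ be the seminorm of the finished list.

Suppose $F,F'$ are consecutive members of $\cF_m$ on a path. Their \emph{$m$-block} $B$ consists of the vectors appended after $F$ was finished, up to and including the one appended in test $m$ at $F'$.

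\emph{Claim.} Every subspace of functionals of codimension less than $m$ contains a $\zeta$ with $\|\zeta\|_B>\frac c4N_F(\zeta)$.

For $m=1$ this is the failure of test $1$ at $F'$. Assume the claim for $m$. Let $B$ be the $(m+1)$-block of $F,F'$, and suppose that $\|\cdot\|_B\le\frac c4N_F$ on a subspace $U$ of codimension at most $m$. Let $F=G_0,G_1,\dots,G_k=F'$ be the members of $\cF_m$ from $F$ to $F'$. For $i\geq1$ let $v_i$ be the vector appended in test $m$ at $G_i$, and $N_i$ the seminorm just afterwards. Put $N_0=N_F$. Then $N_k\le2N_0$ on $U$. As test $m+1$ failed at $F'$, there is $\zeta_*$ with
\begin{equation}\label{witness}
|\zeta_*(Y_{F'}-Y_F)|>\Gamma^{m+1}N_k(\zeta_*).
\end{equation}
Thus $\|\zeta_*\|_B>cN_0(\zeta_*)$. So $\zeta_*\notin U$, and $U'=U+\R\zeta_*$ has codimension less than $m$.

Write $\zeta_*=\zeta_0+\zeta'$ with $\zeta_0\in U$ and $N_0(\zeta')$ minimal, and put $n_i=N_i(\zeta')$. For $\zeta\in U$, minimality gives $N_0(\zeta)\le2N_0(\zeta'+\zeta)$, and hence
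\begin{equation}\label{quot}
N_k(\zeta)\le4N_0(\zeta'+\zeta),\qquad n_i\le5N_i(\zeta'+\zeta).
\end{equation}
We show that $n_{i+M}>2n_i$ whenever $i+M\le k$. If not, (\ref{quot}) gives $N_{i+M}\le14N_i$ on $U'$. By the claim for $m$, each of the $M$ disjoint $m$-blocks $B'$ between $G_i$ and $G_{i+M}$ then has $\|\zeta\|_{B'}>\frac c{56}N_{i+M}(\zeta)$ for some $\zeta\in U'$. By Auerbach's lemma, the space $U'/\ker N_{i+M}$ has a basis $\{\zeta^j\}$ of unit vectors whose coordinate functionals have norm one. So $\sum_j\|\zeta^j\|_{B'}\ge c/56$ for each $B'$. Taking the $\ell^q$ norm over the blocks gives $M^{1/q}c/56\le D$, contrary to the choice of $M$.

It follows that $\sum_in_i\le2Mn_k\le10MN_k(\zeta_*)$. Therefore
\begin{align*}
|\zeta'(Y_{F'}-Y_F)|&\le c^{-1}\Gamma^m\sum_i|\zeta'(v_i)|\le10Mc^{-1}\Gamma^mN_k(\zeta_*)=\tfrac12\Gamma^{m+1}N_k(\zeta_*),\\
|\zeta_0(Y_{F'}-Y_F)|&\le c^{-1}\Gamma^{m+1}\|\zeta_0\|_B\le\tfrac14\Gamma^{m+1}N_0(\zeta_0)\le\tfrac12\Gamma^{m+1}N_k(\zeta_*).
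\end{align*}
This contradicts (\ref{witness}) and proves the claim. Applied to the zero subspace, the claim shows that $\cF_{D+1}$ consists of the root alone.

Now take the path and $\xi$ of the lemma, and put $N=N_{R_L}(\xi)$. For $R$ on the path let $R^{(0)}=R$, and let $R^{(m)}$ be the last member of $\cF_m$ at or above $R$. Either $R^{(m-1)}=R^{(m)}$, or $R^{(m-1)}$ passed test $m$. Hence
\begin{equation}\label{tele}
|\xi(Y_R-Y_{R^{(m)}})|\le2\Gamma^mN .
\end{equation}
Applying this to the parents of members of $\cF_m$ gives $\|\Delta_{\cF_m}\|_{\ell^\infty}\le2\Gamma^mN+E$. By the hypothesis,
\[
N\le\sum_{m=1}^Dc\Gamma^{-m}\|\Delta_{\cF_m}\|_{\ell^q}\le2cDC_0(N+E)=\tfrac12(N+E).
\]
So $N\le E$, and (\ref{tele}) with $R=R_L$ and $m=D+1$ completes the proof.
\end{proof}

\section{Reduction of the proof to the below and above forms}\label{reduction}

In this section $p\ge2$ and (\ref{range}) holds. Choose $\tau$ and $\varepsilon$ so that (\ref{param}) holds for both $(p,s_1)$ and $(p',s_2)$. Write $\fN=\fN_{T,p}(\sigma,\omega)$, $\fT=\fT_{T,p}(\sigma,\omega)$ and $\fT^{\ind,*}=\fT^{\ind}_{T^*,p'}(\omega,\sigma)$.

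We estimate $\langle Tf,g\rangle_\omega$ for continuous compactly supported $f,g$ with $\|f\|_{L^p(\sigma)}\le1$ and $\|g\|_{L^{p'}(\omega)}\le1$. After a translation both are supported in $[0,2^{L-1})^n$. Let $I_0=[0,2^L)^n-z$ and $J_0=[0,2^L)^n-z'$, where $z,z'$ are independent and uniform in $[0,2^{L-1})^n$. Let $\cD^\sigma$ and $\cD^\omega$ be the corresponding translates of the standard grid. We may replace $f$ and $g$ by their averages over the cubes of one very small size in the respective grids, since the error tends to zero uniformly in $z,z'$. All sums below are then finite.

\subsection{Decomposition of the two functions}

Let $\bigtriangleup^\mu_I$ be the weighted Haar projection. Put $f_I=\bigtriangleup_I^\sigma f$ for $I\subsetneq I_0$, and $f_{I_0}=\bigtriangleup^\sigma_{I_0}f+\one_{I_0}E^\sigma_{I_0}f$. By Lemma \ref{systems}, $[f]_p\lesssim1$. Here we need $p\ge2$. The same estimate is false for $g$, for which we use a form of the Davis decomposition \cite{Dav}.

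\begin{lemma}\label{davis}
There are a martingale system $\{g_J\}$, a family $\cG\ni J_0$ of dyadic subcubes of $J_0$, and functions $\fa_G$ supported in $G\in\cG$, of mean zero unless $G=J_0$, such that $g=\sum_Jg_J+\sum_G\fa_G$ and
\[
\Big\|\sum_J|g_J|\Big\|_{L^{p'}(\omega)}+\Big\|\sum_G\Lambda_G\one_G\Big\|_{L^{p'}(\omega)}\lesssim1,\qquad\Lambda_G\equiv\sum_{G'\supset G}\|\fa_{G'}\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\bar g_J=\max_{J\subset S\subset J_0}E^\omega_S|g|$. Call a child $J'$ of $J$ large if $E^\omega_{J'}|g|>2\bar g_J$, and let $L_J$ be the union of the large children. Put $g_J=\bigtriangleup_J^\omega(\one_{L_J}g)$. The averages of $|g|$ over nested large cubes at least double, so for $h\ge0$,
\[
\int\sum_J|g_J|\,h\,d\omega\le2\sum_{J'\text{ large}}E^\omega_{J'}|g|\int_{J'}M_\omega h\,d\omega\le4\int M_\omega g\,M_\omega h\,d\omega .
\]
This bounds the first norm.

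Let $\tilde g_J=\bigtriangleup_J^\omega g-g_J$, with $\one_{J_0}E^\omega_{J_0}g$ added when $J=J_0$. Then $|\tilde g_J|\le4\bar g_J$. For $S\subsetneq J_0$ the sum $\sum_{J\supsetneq S}\tilde g_J$ is constant on $S$, where it equals $E_S^\omega g-\sum_{J\supsetneq S}g_J$. Hence, almost everywhere on $J$,
\[
\lambda_J\equiv\max_{J\subset S\subset J_0}\Big\|\one_S\sum_{J'\supset S}\tilde g_{J'}\Big\|_{\infty}\le5M_\omega g+\sum_{J'}|g_{J'}| .
\]
Start $\cG$ with $J_0$, and let the $\cG$-children of $G$ be the maximal $J\subset G$ with $\lambda_J>2\lambda_G$. Put $\fa_G=\sum_{J\in\cC_G}\tilde g_J$. Then $\|\fa_G\|_\infty\le3\lambda_G$ and $\Lambda_G\le6\lambda_G$. Since $\sum_G\lambda_G\one_G\le2\max_G\lambda_G\one_G$, the second norm is bounded too.
\end{proof}

Put $b_J=g_J+\fa_J$, where $\fa_J=0$ for $J\notin\cG$. Then $g=\sum b_J$, and $[b]_{p'}\lesssim1$ by Lemma \ref{systems}.

Fix a large integer $\mathbf r$. A cube $J$ of either grid is \emph{bad} if $\dist(J,\partial I)<\ell(J)^\varepsilon\ell(I)^{1-\varepsilon}$ for some cube $I$ of the other grid with $2^{\mathbf r}\ell(J)\le\ell(I)\le2^L$, and \emph{good} otherwise. Given its own grid, $J$ is bad with probability at most $C\sum_{k\ge\mathbf r}2^{-k\varepsilon}\lesssim2^{-\mathbf r\varepsilon}$. Let $f_{\rm bad}$ and $g_{\rm bad}$ be the sums of the $f_I$ and of the $b_J$ over bad cubes. Each decomposition depends only on its own grid, and
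\[
\Big(\sum_{I\text{ bad}}f_I^2\Big)^{p/2}\le\Big(\sum_If_I^2\Big)^{p/2-1}\sum_{I\text{ bad}}f_I^2,\qquad\Big(\sum_{J\text{ bad}}|b_J|\Big)^{p'}\le\Big(\sum_J|b_J|\Big)^{p'-1}\sum_{J\text{ bad}}|b_J| .
\]
With Burkholder's inequality we get $\mathbb E\|f_{\rm bad}\|^p_{L^p(\sigma)}+\mathbb E\|g_{\rm bad}\|^{p'}_{L^{p'}(\omega)}\lesssim2^{-\mathbf r\varepsilon}$. As the good parts have bounded norms,
\begin{equation}\label{bad}
\mathbb E\big|\langle Tf,g\rangle_\omega-\langle Tf_{\rm good},g_{\rm good}\rangle_\omega\big|\le C2^{-\mathbf r\varepsilon/p}\fN .
\end{equation}

\subsection{Cube size splitting}

We split the sum of $\langle Tf_I,b_J\rangle_\omega$ over good $I$ and $J$ as follows.
\[
\fbox{$\begin{array}{ccccccc}
\langle Tf_{\rm good},g_{\rm good}\rangle_\omega&&&&&&\\
\downarrow&&&&&&\\
\mathsf B_\subset&+&\mathsf B_\supset&+&\mathsf B_\cap&+&\mathsf B_\diagup\\
&&\downarrow&&&&\\
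&&\mathsf B_\supset^{\rm jump}+\mathsf B_\supset^{\rm atom}&&&&
\end{array}$}
\]
The \emph{below} form $\mathsf B_\subset$ has the pairs with $J\subset I$ and $\ell(J)<2^{-\mathbf r}\ell(I)$. The \emph{above} form $\mathsf B_\supset$ has the symmetric pairs, and is split according to $b_J=g_J+\fa_J$. The \emph{disjoint} form $\mathsf B_\cap$ has the pairs with $\dist(I,J)\ge\ell_{\min}^\varepsilon\ell_{\max}^{1-\varepsilon}$, where $\ell_{\min}\le\ell_{\max}$ are the two side lengths. The \emph{comparable} form $\mathsf B_\diagup$ has the remaining pairs. By goodness these satisfy $\ell_{\max}\le2^{\mathbf r}\ell_{\min}$ and $\dist(I,J)\le\ell_{\max}$.

\begin{lemma}\label{routine}
We have $|\mathsf B_\cap|\lesssim A$, and for $0<\vartheta<1$,
\[
\mathbb E|\mathsf B_\diagup|\le C_{\mathbf r,\vartheta}(\fT^{\ind,*}+A)+C_{\mathbf r}\vartheta^{1/p}\fN .
\]
\end{lemma}

\begin{proof}
For $\mathsf B_\cap$ we use only $\sum\|f_I\|_{L^p(\sigma)}^p+\sum\|b_J\|_{L^{p'}(\omega)}^{p'}\lesssim1$, so by symmetry let $\ell(J)=2^{-k}\ell(I)$ with $k\ge0$. Then $J\ne J_0$, and $b_J$ has mean zero. Let $m\ge1$ be the largest integer with $2^m\ell(I)\le\dist(I,J)$, or $m=0$ if there is none. Let $S\supset I$ be the cube in $\cD^\sigma$ of side $2^m\ell(I)$. Then $J\subset7S\setminus S$, and (\ref{osc}) gives
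\[
|\langle Tf_I,b_J\rangle_\omega|\lesssim2^{-\tau(k+m)}\ell(S)^{-d}\|f_I\|_{L^1(\sigma)}\|b_J\|_{L^1(\omega)} .
\]
For fixed $k,m,S$ the cubes $I$ are disjoint, as are the cubes $J$. So the sum over these pairs is at most
\[
C2^{-\tau(k+m)}A\Big(\sum_I\|f_I\|_{L^p(\sigma)}^p\Big)^{1/p}\Big(\sum_J\|b_J\|_{L^{p'}(\omega)}^{p'}\Big)^{1/p'}.
\]
For fixed $k,m$, each cube occurs for boundedly many $S$. Sum in $S$ by H\"older's inequality, and then in $k$ and $m$.

In $\mathsf B_\diagup$ each cube has at most $C_{\mathbf r}$ partners. Split $b_J$ into $\fa_J$ and the restrictions of $g_J$ to the children of $J$. Each piece $u$ is supported in a cube $J'$, equal to $J$ or to a child of $J$, and $\sum_u\|u\|_\infty^{p'}|J'|_\omega\lesssim1$. Split $f_I$ over $J'$, the collar $H=(1+\vartheta)J'\setminus J'$, and the rest. On $J'$ use indicator testing for $T^*$, which extends to bounded functions by the layer cake formula. On the rest use the size of $K$ and the constant $A$. This gives
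\[
|\langle Tf_I,u\rangle_\omega|\le\Big((2\fT^{\ind,*}+C_{\mathbf r,\vartheta}A)\|f_I\|_{L^p(\sigma)}+\fN\|\one_Hf_I\|_{L^p(\sigma)}\Big)\|u\|_\infty|J'|_\omega^{1/p'} .
\]
A given point lies in the collar of some cube of $\cD^\omega$ of a given size with probability at most $C\vartheta$. Hence $\mathbb E\sum\|\one_Hf_I\|^p_{L^p(\sigma)}\le C_{\mathbf r}\vartheta$, and H\"older's inequality finishes the proof.
\end{proof}

\section{The below form and cube testing}\label{below}

We return to the setting of Subsection \ref{setting}, with $1<p<\infty$.

\begin{proposition}\label{propA}
For every martingale system $\{f_I\}$ on $I_0$ with respect to $\sigma$,
\[
\sum_{J\in\cJ}\Big|\xi_J\Big(T\sum_{I\supsetneq Q_J}f_I\Big)\Big|\lesssim(\fT_{T,p}+A)[f]_p[b]_{p'} .
\]
\end{proposition}

\begin{proof}
Call a nonnegative quantity depending on $J$ \emph{admissible} if its sum over $J$ obeys the stated bound. Let $\mu_Q$ be the constant value of $\sum_{I\supsetneq Q}f_I$ on $Q$. For $Q_J\subset S'\subset S$ put
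\[
t_S=\xi_J(T\one_S),\qquad Z(S,S')=\xi_J\Big(T\sum_{S'\subsetneq I\subset S}f_I\Big),\qquad\psi_Q^S=\one_{Q^\sharp}\sum_{\pi Q\subset I\subset S}f_I .
\]
We must show that $|Z(I_0,Q_J)|$ is admissible. Splitting $S$ into $S'$ and the sets $Q^\sharp$ gives
\begin{equation}\label{parts}
Z(S,S')=(\mu_{S'}-\mu_S)t_{S'}+\sum_{S'\subset Q\subsetneq S}\xi_J(T\psi_Q^S).
\end{equation}
For any family $\cF\ni I_0$ put $\mathsf P_Ff=\sum_{I\in\cC_F}f_I$, so that $\sum_F\|\mathsf P_Ff\|^p_{L^p(\sigma)}\le[f]_p^p$. If $\pi Q\in\cC_F$ and $|Q|_\sigma>0$, then $\mu_Q-\mu_F=E_Q^\sigma\mathsf P_Ff$. Thus for $\pi Q\in\cC_F$, the function $\psi_Q^F$ is obtained by averaging $\mathsf P_Ff$ over the siblings of $Q$. Also $\sum_{F'}|\mu_{F'}-\mu_F|^p|F'|_\sigma\le[f]_p^p$, where $F$ denotes the $\cF$-parent of $F'$. By cube testing and Lemma \ref{sum},
\begin{equation}\label{para}
\Big(\sum_{F'\supset Q_J}|(\mu_{F'}-\mu_F)t_{F'}|^q\Big)^{1/q}\quad\text{is admissible.}
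\end{equation}

\emph{Step 1: reduction to doubling cubes.} Let $I_0=R_0\supsetneq\dots\supsetneq R_L$ be the members of $\cR$ containing $Q_J$. We claim that
\begin{equation}\label{s1}
|Z(R_L,Q_J)|+\sum_{l=1}^L\big|Z(R_{l-1},R_l)-(\mu_{R_l}-\mu_{R_{l-1}})t_{R_l}\big|\quad\text{is admissible.}
\end{equation}
Using the coronas of $\cR$, put $M_R=M_\sigma\mathsf P_Rf$, and let $x_Q=\ell(Q)^{-d}\int_{Q^\sharp}M_R\,d\sigma$ for $\pi Q\in\cC_R$. Summing Lemma \ref{thin} one generation at a time gives
\[
\|x\|^p\lesssim A^p\sum_R\|M_R\|^p_{L^p(\sigma)}\lesssim A^p[f]_p^p .
\]
Since $|\psi_Q^R|\le M_R$, (\ref{parts}) and (\ref{p1}) bound the quantity in (\ref{s1}) by $C\cE_J(x)+|(\mu_{Q_J}-\mu_{R_L})t_{Q_J}|$.

For $R\in\cR$ and $j\in\mathbb Z$, let $\mathcal P_{R,j}$ consist of the maximal $P\in\cC_R$ with $|\mu_P-\mu_R|>2^j$. Then $M_R>2^j$ almost everywhere on $P$, so $\sum_{R,j}\sum_{P\in\mathcal P_{R,j}}2^{jp}|P|_\sigma\lesssim[f]_p^p$. If $2^j<|\mu_{Q_J}-\mu_{R_L}|\le2^{j+1}$, then $Q_J$ lies in some $P\in\mathcal P_{R_L,j}$. Writing $\one_{Q_J}=\one_P-\sum_{Q_J\subset Q\subsetneq P}\one_{Q^\sharp}$ and using (\ref{p1}), we get
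\[
|(\mu_{Q_J}-\mu_{R_L})t_{Q_J}|\le2^{j+1}|t_P|+C\cE_J(x).
\]
Lemma \ref{sum} now proves (\ref{s1}).

\emph{Step 2: a finite dimensional process.} For $R\in\cR$ let $X_R=(1,-\mathsf L_R\one_{I_0\setminus R})\in\R\oplus V$. Define a functional on $\R\oplus V$, depending on $J$, by $\xi(c,P)=ct_{I_0}+\xi_J(P)$. By (\ref{p2}), for $R\supset Q_J$,
\[
|t_R-\xi(X_R)|\lesssim\|b_J\|_1\rho_R^\tau y_R,\qquad y_R\equiv\sum_{R\subset Q\subsetneq I_0}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{s-\tau}\frac{|Q^\sharp|_\sigma}{\ell(Q)^d}.
\]
By (\ref{holder}), the definition of $A$ and (\ref{doub}), we have $|R|_\omega y_R^p\lesssim A^p|R|_\sigma$. Define $Y_{I_0}=0$, and $Y_{R'}=Y_R+(\mu_{R'}-\mu_R)X_{R'}$ when $R$ is the $\cR$-parent of $R'$. Note that $Y$ does not depend on $J$. The sequence $x'_{R'}=|\mu_{R'}-\mu_R|y_{R'}$ has $\|x'\|\lesssim A[f]_p$. Together with (\ref{s1}), and (\ref{para}) for $\cF=\cR$, this shows that
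\begin{equation}\label{s2}
\sum_l\big|Z(R_{l-1},R_l)-\xi(Y_{R_l}-Y_{R_{l-1}})\big|+\max_l|\xi(Y_{R_l}-Y_{R_{l-1}})|\quad\text{is admissible.}
\end{equation}

\emph{Step 3: absorption.} Let $I_0\in\cF\subset\cR$. Apply Proposition \ref{inter} with $\phi_F=|\mathsf P_Ff|$, and with $\psi_Q=\psi_Q^F$ for $\pi Q\in\cC_F$. Let $\Delta_\cF$ be as in Lemma \ref{stop}. By (\ref{s2}), the additivity of $Z$, (\ref{parts}) and (\ref{para}), the sequences $\Delta_\cF$ and $\{\xi_J(T\Psi_{F'})\}_{F'\supset Q_J}$ differ by a sequence whose $\ell^q$ norm is admissible. Hence
\[
\|\Delta_\cF\|_{\ell^q}\le C_0\|\Delta_\cF\|_{\ell^\infty}+E_J^\cF
\]
with $E_J^\cF$ admissible, uniformly in $\cF$. Use this for the $1+\dim V$ families that Lemma \ref{stop} provides for $Y$. Since $\|\Delta_\cR\|_{\ell^\infty}$ is admissible by (\ref{s2}), the lemma shows that $|\xi(Y_{R_L})|$ is admissible. By (\ref{s1}) and (\ref{s2}), so is $|Z(I_0,Q_J)|$.
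\end{proof}

\section{The above form and indicator testing}\label{above}

The jump part of the above form is covered by Proposition \ref{propA}. For the atoms we need the following estimate, again in the setting of Subsection \ref{setting}.

\begin{proposition}\label{propB}
Let $I_0\in\cG\subset\cD$, let $\fa_G\in L^\infty(\sigma)$ be supported in $G\in\cG$, and put $\Lambda_G=\sum_{G'\supset G}\|\fa_{G'}\|_\infty$. Then
\[
\sum_{J\in\cJ}\Big|\xi_J\Big(T\sum_{G\supsetneq Q_J}\fa_G\Big)\Big|\lesssim(\fT^{\ind}_{T,p}+A)\,\Lambda\,[b]_{p'},\qquad\Lambda^p\equiv\sum_G\Lambda_G^p|G|_\sigma .
\]
\end{proposition}

\begin{proof}
Admissibility now refers to this bound. Put $\varphi_G=\one_G\sum_{G'\supset G}\fa_{G'}$, so that $|\varphi_G|\le\Lambda_G$. With $G_J=\pi_\cG\pi Q_J$,
\begin{equation}\label{atoms}
\sum_{G\supsetneq Q_J}\fa_G=\varphi_{G_J}+\sum_{G_J\subset Q\subsetneq I_0}\one_{Q^\sharp}\varphi_{\pi_\cG\pi Q}.
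\end{equation}
Let $\cF$ consist of those $F\in\cR$ that are maximal among the members of $\cR$ contained in $\pi_\cG F$. Put $\tilde\varphi_F=\one_F\varphi_{\pi_\cG F}$ and $\psi_Q=\one_{Q^\sharp}\tilde\varphi_{\pi_\cF\pi Q}$. The cubes $F$ with a given $\pi_\cG F$ are disjoint, so
\begin{equation}\label{pack}
\sum_{F\in\cF}\Lambda_{\pi_\cG F}^p|F|_\sigma\le\Lambda^p .
\end{equation}

Fix $Q$ and let $G=\pi_\cG\pi Q$. If $\pi_\cR\pi Q\subset G$, then $\pi_\cF\pi Q\in\cC_G$, and so $\psi_Q=\one_{Q^\sharp}\varphi_G$. In this case set $x_Q=0$. Otherwise we still have $|\psi_Q-\one_{Q^\sharp}\varphi_G|\le2\Lambda_G$, and we set $x_Q=\Lambda_G|Q^\sharp|_\sigma\ell(Q)^{-d}$. Lemma \ref{thin} gives $|Q|_\omega x_Q^p\lesssim A^p(\ell(Q)/\ell(G))^\eta\Lambda_G^p|Q^\sharp|_\sigma$, and therefore $\|x\|\lesssim A\Lambda$. By (\ref{p1}), at the admissible cost $C\cE_J(x)$ we may replace the right side of (\ref{atoms}) by
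\[
\varphi_{G_J}+\sum_{G_J\subset Q\subsetneq I_0}\psi_Q=\varphi_{G_J}+\tilde\varphi_{\pi_\cF G_J}-\one_{G_J}\tilde\varphi_{\pi_\cF G_J}+\sum_{F'\supset G_J}\Psi_{F'} .
\]
Here $\Psi_{F'}=\tilde\varphi_F-\one_{F'}\tilde\varphi_F$, where $F$ is the $\cF$-parent of $F'$.

By Proposition \ref{inter} with $\phi_F=|\tilde\varphi_F|$, the last sum contributes at most $C_0\max_{F'\supset Q_J}|\xi_J(T\Psi_{F'})|$ plus an admissible error. We are left with the largest value of $|\xi_J(Tu)|$, where $u$ is one of the functions
\[
\varphi_G,\qquad\one_G\tilde\varphi_{\pi_\cF G},\qquad\tilde\varphi_F,\qquad\one_{F'}\tilde\varphi_F,
\]
and its supporting cube $S=G,G,F,F'$ contains $Q_J$. In each case $|u|\le\Lambda_{\pi_\cG S}$, so that $\|\one_STu\|_{L^p(\omega)}\le2\fT^{\ind}_{T,p}\Lambda_{\pi_\cG S}|S|_\sigma^{1/p}$. By (\ref{pack}) and Lemma \ref{sum}, this largest value is admissible.
\end{proof}

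\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We resume the notation of Section \ref{reduction}, with the terms on bad cubes set to zero. Let $\cJ$ be the set of good cubes $J$ occurring in $\mathsf B_\subset$, and let $Q_J\in\cD^\sigma$ be the cube of side $2^{\mathbf r}\ell(J)$ containing $J$. Goodness gives (\ref{good}), and Proposition \ref{propA} yields $|\mathsf B_\subset|\lesssim\fT+A$.

For the above form, replace $(T,p,s_1,\sigma,\omega)$ by $(T^*,p',s_2,\omega,\sigma)$, and let the functions $f_I$ play the role of the $b_J$. Lemmas \ref{systems} and \ref{davis} give $[\{g_J\}]_{p'}\lesssim1$ and $\sum\Lambda_G^{p'}|G|_\omega\lesssim1$. By Propositions \ref{propA} and \ref{propB} respectively,
\[
|\mathsf B_\supset^{\rm jump}|+|\mathsf B_\supset^{\rm atom}|\lesssim\fT^{\ind,*}+A .
\]
Combine these bounds with (\ref{bad}) and Lemma \ref{routine}, and take the supremum over $f$ and $g$:
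\[
\fN\le C_{\mathbf r,\vartheta}(\fT+\fT^{\ind,*}+A)+(C2^{-\mathbf r\varepsilon/p}+C_{\mathbf r}\vartheta^{1/p})\fN .
\]
Choose $\mathbf r$ large and then $\vartheta$ small. By (\ref{apriori}) the last term can be absorbed, which gives (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{elliptic}]
(1) Let $Q,Q'$ be cubes of side $\ell$, at a distance comparable to a large fixed multiple of $\ell$. By smoothness there is a unit vector $e$ with $e\cdot K\gtrsim\ell^{-d}$ on $Q'\times Q$. The weak type inequality for $\one_Q$ gives
\begin{equation}\label{offset}
|Q|_\sigma^{1/p'}|Q'|_\omega^{1/p}\lesssim\fN^{\weak}_{T,p}\,\ell^d .
\end{equation}
Let $E,E'$ be disjoint, with $\diam(E\cup E')=h$. For $k\ge0$, cover the pairs in $E\times E'$ at distance about $2^{-k}h$ by such products $Q\times Q'$, with all cubes from one tiling and each cube used boundedly often. By (\ref{offset}) and H\"older's inequality,
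\[
|E|_\sigma|E'|_\omega\lesssim\sum_{k\ge0}\fN^{\weak}_{T,p}(2^{-k}h)^d\sum_{Q\times Q'}|E\cap Q|_\sigma^{1/p}|E'\cap Q'|_\omega^{1/p'}\lesssim\fN^{\weak}_{T,p}h^d|E|_\sigma^{1/p}|E'|_\omega^{1/p'} .
\]
Thus $A\lesssim\fN^{\weak}_{T,p}$.

(2) The lower bound on $Q'\times Q$ holds when $Q'=Q-C\ell\mathbf u_0$ with $C$ large. Test $T^*$ on $\one_{Q'}$ inside a cube of side comparable to $\ell$ that contains $Q\cup Q'$. Since $\omega$ is doubling, the three cubes have comparable $\omega$-measure. We obtain $A\lesssim A_p^\alpha\lesssim\fT^{\ind}_{T^*,p'}\lesssim\fN^{\weak}_{T,p}$.
\end{proof}

\section{Failure of the theorem for $p<2$}

In the proof of Theorem \ref{sharp} all measures live on the $x_1$-axis. When $n\ge2$, adding a large multiple of $(x_2-y_2)|x-y|^{-d-1}$ therefore makes the kernel Stein elliptic without changing the operator. We fix a smooth function $0\le\chi\le1$ that equals $1$ on $B(0,\frac1{20})$ and is supported in $B(0,\frac1{10})$.

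\subsection{A Cantor set example}

\begin{proof}[Proof of Theorem \ref{sharp} for $p<2$]
Fix $0<\beta\le\frac1{100}$ with $2^p\beta^{dp}\le\frac12$. Starting from the unit ball, give each ball $B=B(c_B,\ell_B)$ the two children $B_\pm=B(c_B\pm\frac12\ell_Be_1,\beta\ell_B)$. Let $\sigma$ be the probability measure that gives mass $2^{-k}$ to each ball of generation $k$, and put
\[
\omega=\sum_B\ell_B^{dp}|B|_\sigma^{1-p}\delta_{c_B},\qquad K(x,y)=\sum_B\ell_B^{-d}\chi\Big(\frac{x-c_B}{\ell_B}\Big)\Big[\chi\Big(\frac{y-c_{B_+}}{\ell_B}\Big)-\chi\Big(\frac{y-c_{B_-}}{\ell_B}\Big)\Big].
\]
The terms of $K$ have disjoint supports in $x$, and $|x-y|\approx\ell_B$ on the support of each. So $K$ is smooth of every order. Also $|B|_\omega\le2\ell_B^{dp}|B|_\sigma^{1-p}$. If a cube $Q$ is charged by both measures, and $B$ is the smallest ball containing $Q\cap\operatorname{supp}(\sigma+\omega)$, then $\ell(Q)\gtrsim\ell_B$. Hence $A_p^\alpha<\infty$.

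With $h_B=\one_{B_+}-\one_{B_-}$, the untruncated operator is $Tf(c_B)=\ell_B^{-d}\int fh_B\,d\sigma$. Every truncation is bounded at $c_B$ by $\ell_B^{-d}\int_B|f|\,d\sigma$. The maximal balls on which this quantity exceeds $\lambda$ satisfy $\lambda^p|B|_\omega\le2\int_B|f|^pd\sigma$, which proves the weak type inequality.

Next let $f=\one_Q$. Outside boundedly many generations, a truncation equals $Tf(c_B)$ or $0$ at $c_B$. Each exceptional generation contributes at most $|Q|_\sigma$ to the $p$th power of the norm. In any generation at most two balls have $\int_Qh_B\,d\sigma\neq0$. So the other generations contribute at most $2\sum_k2^{-k}\min(1,2^k|Q|_\sigma)^p\lesssim|Q|_\sigma$, and cube testing holds.

Finally let $f$ be the sum of the $h_B$ over the first $N$ generations. Then $\|f\|_{L^p(\sigma)}\le\|f\|_{L^2(\sigma)}=N^{1/2}$, whereas $\|Tf\|_{L^p(\omega)}=N^{1/p}$.
\end{proof}

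\subsection{Doubling measures}

\begin{proof}[Proof of Theorem \ref{riesz}]
Consider the $4$-adic martingale that starts at $u_0=1$, and in which a value $u$ passes to the four children as
\[
u,\quad u+h,\quad u-h,\quad u,\qquad\text{where }h=\min(u/2,\,2-u).
\]
It stays in $(0,2]$ and converges almost everywhere to $0$ or $2$, each with probability $\frac12$. An upward step from $u\ge\frac43$ lands at $2$, so the limit $2$ is reached in finite time. Choose $L_k$ so that $u_{L_k}=2$ with probability at least $\frac12(1-4^{-k})$, and put $\lambda_k=4^{L_1+\dots+L_k}$.

We define $1$-periodic measures $\sigma_1,\omega_1$ through their densities $v_I=|I|_{\sigma_1}/|I|$ and $w_I=|I|_{\omega_1}/|I|$ on $4$-adic intervals. Let $E_0=[0,1)$. Suppose $E_k$ is a union of intervals of length $\lambda_k^{-1}$ on which $v=2^k$ and $w=2^{k(1-p)}$. On each of them run the martingale for $L_{k+1}$ steps, with
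\[
v=2^ku,\qquad w=2^{k(1-p)}\big(1-(1-2^{1-p})(u-1)\big).
\]
Let $E_{k+1}$ be the set where the final value is $u=2$. Elsewhere keep the densities constant from then on. Note that $|E_k|\approx2^{-k}$ and $|E_k|_{\omega_1}\approx2^{-kp}$.

The last factor in $w$ lies in $[\frac12,\frac32]$. So each step changes a density by a factor between $\frac13$ and $3$, and it does not change the densities on the two outer children. Adjacent $4$-adic intervals of equal length thus have comparable densities, and both measures are doubling. Moreover $w_Iv_I^{p-1}\le3$, and $w_{I'}\le3w_I$ for $I'\subset I$. Put $\sigma=dx_1\times\sigma_1$ and $\omega=dx_1\times\omega_1$. These are doubling, $A_p^0(\sigma,\omega)<\infty$, and $\omega$ is a bounded $A_\infty$ weight. Take $K(x,y)=(x_1-y_1)|x-y|^{-3}$.

\emph{Weak type.} Let $T_\flat$ be the maximal truncation and $M$ the Hardy-Littlewood maximal operator. For an $A_\infty$ weight, Coifman and Fefferman \cite{CoFe} proved that there are $C,c>0$ with
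\[
|\{T_\flat\phi>2\lambda,\ M\phi\le t\lambda\}|_\omega\le Ct^c|\{T_\flat\phi>\lambda\}|_\omega .
\]
Hence $\|T_\flat\phi\|_{L^{p,\infty}(\omega)}\lesssim\|M\phi\|_{L^{p,\infty}(\omega)}$ for $\phi\in C_c^\infty$. Apply this to mollifications of $f\sigma$, whose maximal functions are at most $CM(f\sigma)$. For every truncation we get
\[
\|T_\sigma f\|_{L^{p,\infty}(\omega)}\lesssim\|M(f\sigma)\|_{L^{p,\infty}(\omega)}\lesssim A_p^0\|f\|_{L^p(\sigma)},
\]
the last step by the Vitali covering lemma.

\emph{Cube testing.} Let $x\in Q=I_1\times I_2$ and $\varrho=\dist(x_1,\partial I_1)$. The truncated kernels are odd in $x_1-y_1$, so
\[
|T_\sigma\one_Q(x)|\le2\int_{I_2}\frac{d\sigma_1(y_2)}{(\varrho^2+(x_2-y_2)^2)^{1/2}}\lesssim\sum_{h=2^j\varrho\le2\ell(Q),\ j\ge0}\frac{|I_2\cap[x_2-h,x_2+h]|_{\sigma_1}}h .
\]
By the $A_p$ condition each term has $L^p(\omega_1)$ norm at most $C|I_2|_{\sigma_1}^{1/p}$. There are at most $C\log(2\ell(Q)/\varrho)$ terms. Integrating in $x_1$ gives $\fT_{T,p}<\infty$.

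\emph{Strong type.} Suppose $\fN_{T,p}<\infty$, and test on $f(y)=\one_{[-X,X]\times[0,1)}(y)\sum_{k=1}^N\pm e^{i\lambda_ky_1}$. Average the $p$th power of the norm inequality over the signs, divide by $2X$, let $X\to\infty$, and then remove the truncation. This gives
\[
\int_0^1\max_{k\le N}|U_k|^p\,d\omega_1\lesssim N^{p/2},\qquad U_k(x_2)\equiv\int_0^1\!\int_\R\frac{t\sin(\lambda_kt)\,dt}{(t^2+(x_2-y_2)^2)^{3/2}}\,d\sigma_1(y_2).
\]
For the last limit we use Fatou's lemma and the absolute convergence of $U_k(x_2)$ for almost every $x_2$, which holds because the inner integral of the absolute value has only a logarithmic singularity. The inner integral equals $2\lambda_kK_0(\lambda_k|x_2-y_2|)$, where the modified Bessel function $K_0$ is positive and decreasing. So $U_k\gtrsim2^k$ on $E_k$, and the left side is at least $c\sum_{k\le N}2^{kp}|E_k|_{\omega_1}\gtrsim N$. This is impossible for large $N$, since $p<2$.
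\end{proof}

\section{Failure of the theorem at the critical smoothness}

Let $1<p<\infty$ and $s=d/(p-1)$, so that $d+s=dp'$, and let $s_2$ be arbitrary. We construct an $(s,s_2)$-smooth kernel $K\geq0$ and measures with $A_p^\alpha<\infty$, such that $T$ and $T^*$ are both of weak type while $T$ is unbounded. Weak type for $T^*$ implies cube testing for $T$. So this proves Theorem \ref{sharp} when $s_1\le d/(p-1)$. When $s_2\le d(p-1)$, take the adjoint of the example for $p'$.

\subsection{The construction}

A \emph{configuration} is a quadruple $(\sigma,\omega,K,H)$ of two measures, a kernel and a function. Its \emph{copy} with center $z$, size $\ell$ and mass $a$ is
\[
\big(aS_*\sigma,\ \ell^{dp}a^{1-p}S_*\omega,\ \ell^{-d}K(S^{-1}x,S^{-1}y),\ a\ell^{-d}H\circ S^{-1}\big),\qquad S(x)=z+\ell x .
\]
Copying preserves $C_{CZ}$ and $A_p^\alpha$. It multiplies $\int H^pd\omega$ by $a$, and it transforms $Tf$ in the same way as $H$.

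We build configurations $(\sigma_m,\omega_m,K_m,H_m)$ with the following properties. The measures are finite sums of point masses on the segment $[-e_1,e_1]$, and $\sigma_m$ has total mass one. The largest atom of $\omega_m$ has mass one, and the masses of any two of its atoms differ by a factor of at least $2$. The functions $H_m$ and $K_m$ are smooth and nonnegative, with supports in $B(0,2)$ and $B(0,2)^2$, and $\int H_m^pd\omega_m=2^{-m}$. We start with $\sigma_0=\delta_0$, $\omega_0=\delta_{e_1}$, the zero kernel, and a bump $H_0$ with $H_0(e_1)=1$.

Suppose configuration $m$ is given. For integers $k$ and $N$ define $\epsilon$ and $\beta$ by $\epsilon=1-2^{-1/N}=\beta^{k(d+s)}$. For any $k$ we can take $N$ so large that $\beta\le\frac1{100}$ and $\beta^{d+s}\le\frac14$. The \emph{unit cell} has three ingredients.
\begin{itemize}
\item The \emph{core} is the copy of configuration $m$ with center $0$, size $\beta^k$ and mass $\epsilon$. Its $\omega$-masses are unchanged, and its function is $H'(x)=\beta^{ks}H_m(\beta^{-k}x)$.
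\item The \emph{satellites} are $\sigma$-atoms at $y_j=\frac12\beta^je_1$ of mass $w_j=\beta^{j(d+s)}(1-\beta^{d+s})$, for $0\le j<k$. The cell thus has $\sigma$-mass one.
\item The \emph{link} is the kernel
\[
L(x,y)=\frac{2^{m/p}}kH'(x)\sum_{j=0}^{k-1}w_j^{-1}\chi\big(\beta^{-j}(y-y_j)\big).
\]
\end{itemize}
The terms of $L$ have disjoint supports in $y$, and $|x-y|\approx\beta^j$ on the support of the $j$th. Write $s=\kappa+\delta$. For $i\le\kappa$ we have $|\nabla^iH'|\le C_m\beta^{k(s-i)}\le C_m\beta^{j(s-i)}$, and the $\delta$-H\"older seminorm of $\nabla^\kappa H'$ equals that of $\nabla^\kappa H_m$. So $L$ is $(s,s_2)$-smooth with constant $C_m/k$, independently of $N$. Choose $k$ so that this is at most $2^{-m}$, and then choose $N$.

Replace each satellite by a very small copy of the unit cell, with the same center and mass. Repeat until there are $N$ generations of cells. From now on, a satellite means the cluster of atoms that has replaced it. The cores carry $\sigma$-mass $1-(1-\epsilon)^N=\frac12$. Choose the sizes one at a time, generation by generation, and so small that two conditions hold. First, the cluster replacing $y_j$, with the supports of its kernels and functions, lies in $B(y_j,\beta^j/100)$ in the coordinates of its parent cell. Second, each $\omega$-atom of a new core has at most half the mass of every atom of the earlier cores.

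This defines $\sigma_{m+1}$ and $\omega_{m+1}$. Let $H_{m+1}$ be the sum of the functions of the cores. Let $K_{m+1}$ be the sum of the kernels of the cores and of all the links. The listed properties are inherited.

The kernels of different cores have disjoint supports in each variable, and different links have disjoint supports in $x$. Hence $C_{CZ}(K_{m+1})\le C_{CZ}(K_m)+2^{1-m}$, and these constants are bounded.

So are the Muckenhoupt constants. Let a cube $Q$ be charged by both measures. If all its atoms belong to one core, use induction. Otherwise take the smallest cell containing all of them, and rescale it to the unit cell. Then $Q$ meets a satellite and at least one other part of this cell. If $j$ is the least index of a satellite that it meets, then $\ell(Q)\gtrsim\beta^j$, $|Q|_\sigma\le\beta^{jdp'}$ and $|Q|_\omega\le2$. Thus $A_p^\alpha(\sigma_{m+1},\omega_{m+1})\le\max(A_p^\alpha(\sigma_m,\omega_m),C)$.

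\subsection{The norms}

Fix $m$ and drop it from $\sigma,\omega,K,H$. As $K\ge0$, it suffices to study the untruncated operator. Every $\omega$-atom $x$ lies in nested cores $F_1\supset\dots\supset F_m$, where $F_j$ is a copy of configuration $m-j$. By construction,
\begin{equation}\label{formula}
Tf(x)=H(x)\sum_{j=1}^m2^{(m-j)/p}\mathsf A_{F_j}f,\qquad\int_{F_j}H^pd\omega=2^{j-m}|F_j|_\sigma .
\end{equation}
Here $\mathsf A_Ff$ is the arithmetic mean of the $\sigma$-averages of $f$ over the satellites of the cell whose core is $F$.

In each cell, consider the sets formed by the core together with the satellites of index at least $i$, for $0\le i\le k$. Any two of these sets, from any cells, are nested or disjoint. So the associated $\sigma$-maximal operator $\mathcal M$ is bounded on $L^t(\sigma)$ for $t>1$. Let $\bar f_F$ be the largest average of $|f|$ over such a set containing $F$. Satellite $i$ has at least half the mass of the $i$th set, so $|\mathsf A_Ff|\le2\bar f_F$.

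\emph{Weak type for $T$.} Let $\|f\|_{L^p(\sigma)}=1$. Then $\bar f_F\le|F|_\sigma^{-1/p}$. Also $|F_{j+1}|_\sigma\le\frac14|F_j|_\sigma$, since $\epsilon\le\frac14$ at every stage. By (\ref{formula}),
\[
|Tf(x)|\lesssim H(x)|F_m|_\sigma^{-1/p}=\omega(\{x\})^{-1/p}.
\]
The masses of the $\omega$-atoms are lacunary, so $|\{|Tf|>\lambda\}|_\omega\lesssim\lambda^{-p}$.

\emph{Weak type for $T^*$.} Let $f=\one_E$ and fix $\frac1p<\theta<1$. Put $\lambda(x)=\max_j2^{-j/p}\bar f_{F_j}^{\,\theta}$. Since $\bar f_{F_j}\le\min(1,(2^{j/p}\lambda(x))^{1/\theta})$, we have $\sum_j2^{-j/p}\bar f_{F_j}\lesssim\lambda(x)$. Each core has at least half of its $\sigma$-mass outside smaller cores. So by (\ref{formula}),
\[
\int(T\one_E)^pd\omega\lesssim\sum_{\text{cores }F}|F|_\sigma\bar f_F^{\,\theta p}\le2\int(\mathcal M\one_E)^{\theta p}d\sigma\lesssim|E|_\sigma .
\]
By duality, $T^*$ is of weak type $(p',p')$, uniformly in $m$.

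\emph{Strong type.} Let $f=2^{j/p}$ at each $\sigma$-atom that lies in exactly $j$ cores. Then $\|f\|_{L^p(\sigma)}^p=\frac m2+1$ and $\mathsf A_{F_j}f\ge2^{(j-1)/p}$. By (\ref{formula}), $\|Tf\|_{L^p(\omega)}\ge2^{-1/p}m$. So the operator norm is at least $cm^{1/p'}$.

Finally, translate configuration $m$ by $10^me_1$ and add the measures and kernels over $m\ge1$. The operator is a direct sum, so the kernel bounds and both weak type bounds persist. A cube meeting several configurations, the last being the $m$th, has side at least $c10^m$ and masses at most $2m$. Hence $A_p^\alpha$ stays finite, while $\fN_{T,p}=\infty$. This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
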